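\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cuspidal modules over a lattice Lie algebra]{A short proof of the classification of simple cuspidal modules over a lattice Lie algebra of Witt type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billig and Iohara classified the simple graded modules with bounded multiplicities over the lattice Lie algebra $W_\pi$. We give a short proof of their theorem. The formal sum of all basis elements of $W_\pi$ acts on such a module with finite rank, and its image is the fibre of a tensor module that contains the given one.
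\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A weight module is called cuspidal if its multiplicities are uniformly bounded. Over the Witt algebra $\bW$, the simple cuspidal modules are subquotients of the modules of tensor densities, by the work of C.~Martin and A.~Piard \cite{MP} and of O.~Mathieu \cite{M}. Y.~Billig and V.~Futorny \cite{BF} extended this result to vector fields on a torus. They introduced two tools: quadratic elements of the enveloping algebra, the differentiators, which annihilate cuspidal modules; and a cover of a module on which the functions on the torus act.

The list of simple Lie algebras on a lattice, due to K.~Iohara and O.~Mathieu \cite{IM}, contains a family $W_\pi$ that generalizes $\bW$ in another direction. These algebras have simple cuspidal modules of every multiplicity. Iohara and Mathieu constructed such modules and conjectured that there are no others (see the account in \cite{BI}). Y.~Billig and K.~Iohara \cite{BI} proved the conjecture under the condition $(\cC)$ recalled below.

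Their proof, the only one we know of, has four stages. A quartic identity in $U(W_\pi)$ produces annihilating differentiators. These show that the cover is cuspidal. The operators $D(\lambda)$ on a weight space of the cover are then shown to be polynomial in $\lambda$, by the theorem on jet modules of \cite{B} and a divisibility argument. Finally, the Lie algebra formed by their Taylor coefficients is reduced, through several quotients, to $\C^2\oplus\fsl_2$.

We prove the same theorem from three observations.
\begin{enumerate}
\item A third difference of a single commutator carries the differentiators from a Witt subalgebra to all of $W_\pi$. No identity of degree four in $U(W_\pi)$ is needed.
\item The operator $K=\sum_\lambda L_\lambda$ then has finite rank, and the operators $D(\lambda)$ on its image are polynomial by construction. This replaces the second and third stages.
\item For a suitable degree, the leading term of $D(\lambda)$ alone shows that an irreducible $D$ is a quadratic polynomial on $\C^2$. This replaces the fourth stage.
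\end{enumerate}
Apart from Lie's theorem, we quote only the two facts about $\bW$ stated in Theorem \ref{thm_Witt}. The proof in \cite{BI} relies on them as well. No result about $W_\pi$-modules is assumed.

Several ideas are borrowed. The image of $K$ can be identified with a weight space of the cover of \cite{BF}, and our bound on its dimension is the interpolation argument of that paper. Commutators with differentiators have been used to find annihilators for other algebras, for instance by Y.~Cai, R.~L\"u and Y.~Wang \cite{CLW}. The operators $D(\lambda)$ go back to S.~Eswara Rao \cite{E} and to \cite{B}. Their commutation relation for $W_\pi$, the use of the solvable radical, the quartic term in Lemma \ref{lemma_n2} and the two maps in Lemma \ref{lemma_n1} are taken from \cite{BI}.

Section 1 contains the definitions and the statement of the theorem. Section 2 embeds every non-trivial simple cuspidal module in a tensor module with a finite-dimensional polynomial fibre. Section 3 determines the irreducible fibres, and Section 4 completes the proof.

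\section{Lie algebras of Witt type}

\subsection{The Lie algebra $W_\pi$}
Let $V=\C^2$, with its standard symplectic form $\la\cdot,\cdot\ra$, and let $\rho=(1,1)$. Since $\dim V=2$,
\begin{equation}\label{eq_dim2}
\la a,b\ra c+\la b,c\ra a+\la c,a\ra b=0 \qquad (a,b,c\in V).
\end{equation}
Let $\cS$ be the Lie algebra with basis $(L_\lambda)_{\lambda\in V}$ and bracket
\[ [L_\lambda,L_\mu]=\la\lambda+\rho,\mu+\rho\ra L_{\lambda+\mu}. \]
Fix an additive injection $\pi:\Z^N\to V$ whose image $\Lambda$ spans $V$. The subalgebra of $\cS$ with basis $(L_\lambda)_{\lambda\in\Lambda}$ is denoted by $W_\pi$. As in \cite{BI}, we assume throughout that
\begin{equation}\tag{$\cC$}
\la\alpha+2\rho,\xi\ra\neq0 \qquad\text{for all } \alpha\in\Lambda,\ \xi\in\Lambda\setminus\{0\}.
\end{equation}
Taking $\alpha=0$, we see that $\la\rho,\cdot\ra$ is injective on $\Lambda$. In particular, $\rho\notin\Lambda$.

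A $W_\pi$-module $M$ is \textbf{$\Lambda$-graded} if $M=\bigoplus_{\mu\in\Gamma}M_\mu$ for a coset $\Gamma\in V/\Lambda$, where $M_\mu$ is the eigenspace of $L_0$ for the eigenvalue $\la\rho,\mu\ra$. Then $L_\lambda M_\mu\subset M_{\lambda+\mu}$, and all submodules are graded. The module is \textbf{cuspidal} if $\dim M_\mu$ is bounded. If $L_0$ acts by zero, then so does each $L_\lambda$, because $[L_0,L_\lambda]=\la\rho,\lambda\ra L_\lambda$. Hence $L_0$ has a non-zero eigenvalue on every non-trivial graded module.

The group $\Lambda$ is Zariski dense in $V$. So if a vector-valued polynomial on $V$ maps $\Lambda$ into a subspace, then all its coefficients lie in that subspace.

\subsection{Tensor modules}
Let $\Gamma\in V/\Lambda$, let $U$ be a vector space and let $D:\Lambda\to\End(U)$ be a map. On $T(\Gamma,D)=\bigoplus_{\nu\in\Gamma}t^\nu\otimes U$ define operators
\[ L_\lambda(t^\nu\otimes u)=t^{\lambda+\nu}\otimes\big(\la\lambda+\rho,\nu+\rho\ra+D(\lambda)\big)u. \]
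Consider the relation
\begin{equation}\label{eq_D}
\begin{split}
[D(\lambda),D(\mu)]={}&\la\lambda+\rho,\mu+\rho\ra D(\lambda+\mu)\\
&-\la\lambda,\mu+\rho\ra D(\lambda)-\la\lambda+\rho,\mu\ra D(\mu).
\end{split}
\end{equation}

\begin{lemma}\label{lemma_T}
Let $R(\lambda,\mu)$ be the left side of \eqref{eq_D} minus the right side. Then $[L_\lambda,L_\mu]-\la\lambda+\rho,\mu+\rho\ra L_{\lambda+\mu}$ sends $t^\nu\otimes u$ to $t^{\lambda+\mu+\nu}\otimes R(\lambda,\mu)u$. In particular, $T(\Gamma,D)$ is a $W_\pi$-module if and only if \eqref{eq_D} holds.
\end{lemma}
\begin{proof}
The product $L_\lambda L_\mu$ acts on the factor $U$ of $t^\nu\otimes U$ by
\[ \big(\la\lambda+\rho,\mu+\nu+\rho\ra+D(\lambda)\big)\big(\la\mu+\rho,\nu+\rho\ra+D(\mu)\big). \]
Antisymmetrize in $\lambda$ and $\mu$. By the Jacobi identity in $\cS$, the terms without $D$ give $\la\lambda+\rho,\mu+\rho\ra\la\lambda+\mu+\rho,\nu+\rho\ra$. The other terms give $[D(\lambda),D(\mu)]+\la\lambda,\mu+\rho\ra D(\lambda)+\la\lambda+\rho,\mu\ra D(\mu)$.
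\end{proof}

The symmetric algebra of $V$ carries the Poisson bracket with $\{a,b\}=\la a,b\ra$ for $a,b\in V$. Then $S^2V\cong\fsl_2$, and its irreducible finite-dimensional modules are the spaces $S^nV$, $n\geq0$. For a representation $\sigma$ of $S^2V$, put
\[ D^\sigma(\lambda)=\tfrac12\,\sigma\big(\lambda(\lambda+\rho)\big)\qquad(\lambda\in V). \]
This map satisfies \eqref{eq_D}. Indeed, set $x=\la\lambda,\mu\ra$, $p=\la\rho,\lambda\ra$ and $q=\la\rho,\mu\ra$. Then $q\lambda-p\mu=x\rho$ by \eqref{eq_dim2}, and both sides of \eqref{eq_D} expand to the image under $\sigma$ of
\[ (x+q-p)\lambda\mu+\tfrac12(q\lambda^2-p\mu^2+x\rho^2). \]
When $\sigma$ is the representation on $S^nV$, we write $\cM^n(\Gamma)=T(\Gamma,D^\sigma)$. We also write $\cS_\Gamma=\cM^0(\Gamma)=\bigoplus_{\nu\in\Gamma}\C t^\nu$. These are the modules of \cite{BI}, where $t^\nu$ is denoted by $L_\nu$.

\subsection{Main result}

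\begin{thm}[{Billig--Iohara \cite{BI}}]\label{thm_main}
Under the condition $(\cC)$, the non-trivial simple $\Lambda$-graded cuspidal $W_\pi$-modules are, up to isomorphism,
\begin{enumerate}
\item $\cS_\Gamma$, where $\Gamma\in V/\Lambda$ contains neither $-\rho$ nor $-2\rho$;
\item $\cS_{-\rho+\Lambda}/\C t^{-\rho}$ and its restricted dual;
\item $\cM^n(\Gamma)$, where $n\geq2$ and $\Gamma\in V/\Lambda$.
\end{enumerate}
These modules are pairwise non-isomorphic.
\end{thm}

\section{Embedding in a tensor module}

\subsection{Differentiators}
The Witt algebra $\bW$ has the basis $(e_k)_{k\in\Z}$, with $[e_j,e_k]=(k-j)e_{j+k}$. In the next statement, a cuspidal $\bW$-module is one on which $e_0$ is diagonalizable, with eigenspaces of bounded dimension and eigenvalues in one coset of $\Z$.

\begin{thm}\label{thm_Witt}
\begin{enumerate}
\item \textup{(\cite{M}, \cite{MP}; see \cite[\S2]{BF})} A non-trivial simple cuspidal $\bW$-module has every non-zero element of its coset as a weight.
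\item \textup{(\cite[Corollary 3.4]{BF})} For each $\ell$ there is an integer $s$ such that the elements $\sum_{i=0}^s(-1)^i\binom si e_{j-i}e_{k+i}$, for $j,k\in\Z$, annihilate all cuspidal $\bW$-modules of length $\ell$.
\end{enumerate}
\end{thm}

Let $X$ be a cuspidal $\bW$-module with multiplicities at most $d$, and fix $c\neq0$ in its coset. Every non-zero subquotient of $X$ has a simple subquotient, and so has $0$ or $c$ as a weight by (1). Thus $X$ has length at most $2d$. The conclusion of (2) passes from $s$ to $s+1$, so one value $s=s(d)$ works for all such $X$.

Fix $\xi\in\Lambda\setminus\{0\}$. On functions $F(\alpha,\beta)$ on $\Lambda\times\Lambda$ we have three commuting difference operators:
\begin{gather*}
\nabla_1F=F(\alpha,\beta)-F(\alpha-\xi,\beta),\qquad
\nabla_2F=F(\alpha,\beta)-F(\alpha,\beta+\xi),\\
\nabla F=F(\alpha,\beta)-F(\alpha-\xi,\beta+\xi).
\end{gather*}
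The differentiators are the elements
\[ \Omega^{(r)}_\xi(\alpha,\beta)=\nabla^r(L_\alpha L_\beta)=\sum_{i=0}^r(-1)^i\binom riL_{\alpha-i\xi}L_{\beta+i\xi}\ \in U(W_\pi). \]

\begin{lemma}\label{lemma_diff}
For fixed $\delta\in\Lambda$ and $r\geq0$, we have
\begin{align}
\nabla_1\nabla_2^2\,[L_{\delta-\alpha-\beta},\Omega_\xi^{(r)}(\alpha,\beta)]&=\la\delta-\beta+2\rho,\xi\ra\,\Omega_\xi^{(r+2)}(\delta-\beta,\beta),\label{eq_left}\\
\nabla_1^2\nabla_2\,[L_{\delta-\alpha-\beta},\Omega_\xi^{(r)}(\alpha,\beta)]&=-\la\delta-\alpha+2\rho,\xi\ra\,\Omega_\xi^{(r+2)}(\alpha,\delta-\alpha).\label{eq_right}
\end{align}
\end{lemma}
\begin{proof}
Since $\nabla$ preserves $\alpha+\beta$, the commutator on the left is $\nabla^rG$, where $G=[L_{\delta-\alpha-\beta},L_\alpha L_\beta]$. By the Leibniz rule,
\[ G=\la\delta-\beta+2\rho,\alpha+\rho\ra L_{\delta-\beta}L_\beta+\la\delta-\alpha+2\rho,\beta+\rho\ra L_\alpha L_{\delta-\alpha}. \]
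The second summand is affine in $\beta$, so $\nabla_2^2$ kills it. The operator $\nabla_1$ turns the first summand into $\la\delta-\beta+2\rho,\xi\ra L_{\delta-\beta}L_\beta$. This is a function of $\beta$ alone, so $\nabla$ acts on it as $\nabla_2$, and its scalar factor is invariant under $\beta\mapsto\beta+\xi$. Applying $\nabla_2^{r+2}$ gives \eqref{eq_left}. Exchanging the roles of the two summands gives \eqref{eq_right}.
\end{proof}

\begin{prop}\label{prop_ann}
Let $M$ be a cuspidal $W_\pi$-module. There is an integer $r$ such that $\Omega^{(r)}_\xi(\alpha,\beta)M=0$ for all $\alpha,\beta\in\Lambda$ and $\xi\in\Lambda\setminus\{0\}$.
\end{prop}
\begin{proof}
Let $d$ bound the multiplicities of $M$, and put $s=s(d)$. The elements $e_k=L_{k\xi}/\la\rho,\xi\ra$ span a copy of $\bW$, and $M$ is a sum of cuspidal $\bW$-modules $\bigoplus_kM_{\mu+k\xi}$. Hence $\Omega_\xi^{(s)}(\alpha,\beta)$ annihilates $M$ for $(\alpha,\beta)\in\Z\xi\times\Z\xi$.

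The annihilator of $M$ is a two-sided ideal, the scalars on the right of \eqref{eq_left} and \eqref{eq_right} are non-zero by $(\cC)$, and $\delta$ is arbitrary. So \eqref{eq_left} shows that $\Omega_\xi^{(s+2)}$ annihilates $M$ on $\Lambda\times\Z\xi$. Then \eqref{eq_right} shows that $\Omega_\xi^{(s+4)}$ annihilates $M$ on $\Lambda\times\Lambda$.
\end{proof}

\subsection{The operator $K$}
Call a map $D:\Lambda\to\End(U)$ \textbf{polynomial} if $\dim U<\infty$ and $D(\lambda)$ is a polynomial in the coordinates of $\lambda$ in a $\Z$-basis $\vep_1,\dots,\vep_N$ of $\Lambda$. Call it \textbf{irreducible} if $U\neq0$ and no proper non-zero subspace is stable under all $D(\lambda)$.

\begin{prop}\label{prop_embed}
A non-trivial simple cuspidal module $M=\bigoplus_{\mu\in\Gamma}M_\mu$ embeds in $T(\Gamma,D)$ for some irreducible polynomial solution $D$ of \eqref{eq_D}.
\end{prop}
\begin{proof}
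The action of $W_\pi$ extends to $\widetilde M=\prod_{\mu\in\Gamma}M_\mu$. Define
\[ K:M\longrightarrow\widetilde M,\qquad Km=\sum_{\nu\in\Lambda}L_\nu m, \]
and let $U=KM$. Since $M$ is non-trivial, $U\neq0$.

Let $m\in M_\mu$. The component of $K(L_\lambda m)$ in $M_{\mu+\delta}$ is $L_{\delta-\lambda}L_\lambda m$. By Proposition \ref{prop_ann}, the $r$-th difference of $\lambda\mapsto K(L_\lambda m)$ along each $\vep_i$ vanishes. This function is therefore a polynomial of degree less than $r$ in each coordinate. Fix $\mu_0\in\Gamma$ and the box
\[ B=\mu_0+\Big\{\sum_ik_i\vep_i\ \Big|\ 0\leq k_i<r\Big\}. \]
By Lagrange interpolation, every $K(L_\lambda m)$ is a linear combination of those with $\lambda+\mu\in B$. As $M=W_\pi M$, we get $U=\sum_{\nu\in B}KM_\nu$. Thus $U$ is finite-dimensional.

Next, $[L_\lambda,L_{\nu-\lambda}]=\la\lambda+\rho,\nu+2\rho\ra L_\nu$. Summing over $\nu$ gives
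\[ K(L_\lambda m)=L_\lambda Km-\sum_{\nu\in\Lambda}\la\lambda+\rho,\nu+2\rho\ra L_\nu m. \]
Let $H(\lambda)$ be the operator on $\widetilde M$ that multiplies the component in $M_\kappa$ by $\la\lambda+\rho,\kappa+3\rho\ra$, and set $D(\lambda)=L_\lambda-H(\lambda)$. Since $L_\nu m\in M_{\mu+\nu}$, the last formula becomes
\begin{equation}\label{eq_K}
K(L_\lambda m)=\big(\la\lambda+\rho,\mu+\rho\ra+D(\lambda)\big)Km\qquad(m\in M_\mu).
\end{equation}
Hence $D(\lambda)$ preserves $U$, and its restriction to $U$ is polynomial in $\lambda$.

Now pass to a quotient $U'$ of $U$ on which $D$ is irreducible, and let $\phi:M\to U'$ be the surjection induced by $K$. By \eqref{eq_K}, the map
\[ M\longrightarrow T(\Gamma,D),\qquad m\longmapsto t^\mu\otimes\phi(m)\quad(m\in M_\mu), \]
commutes with all $L_\lambda$. By Lemma \ref{lemma_T}, the operators $R(\lambda,\lambda')$ vanish on $\phi(M)=U'$, so \eqref{eq_D} holds. Our map is thus a non-zero homomorphism of modules. It is injective because $M$ is simple.
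\end{proof}

\section{Classification of irreducible polynomial solutions}

We use Lie's theorem in the following form: if a Lie algebra $\fg\subset\End(U)$ acts irreducibly on a finite-dimensional space $U$, then every solvable ideal of $\fg$ consists of scalars. (The ideal has a non-zero common eigenspace, and this eigenspace is stable under $\fg$.)

\begin{prop}\label{prop_D}
Let $D:\Lambda\to\End(U)$ be an irreducible polynomial solution of \eqref{eq_D}. Then
\[ D(\lambda)=\la\lambda+\rho,\beta\ra+D^\sigma(\lambda) \]
for some $\beta\in V$ and some irreducible representation $\sigma$ of $S^2V$ on $U$. Consequently $T(\Gamma,D)\cong\cM^n(\Gamma+\beta)$, where $n=\dim U-1$.
\end{prop}
\begin{proof}
Extend $D$ to a polynomial on $E=\C\otimes_\Z\Lambda$. The inclusion $\Lambda\subset V$ extends to a linear surjection $E\to V$. Let $Z$ be its kernel, choose a splitting $E=V\oplus Z$, and pull $\la\cdot,\cdot\ra$ back to $E$. Then \eqref{eq_D} holds on $E\times E$. The coefficients of $D$ span a Lie algebra $\fg$ that acts irreducibly on $U$.

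Give degree $1$ to the linear coordinates on $V$ and degree $3$ to those on $Z$. Write $D=D_0+\dots+D_k$ with $D_j$ homogeneous of degree $j$, where $k\geq2$ is as small as possible. The right side of \eqref{eq_D} equals
\[ \la\lambda,\mu+\rho\ra\big(D(\lambda+\mu)-D(\lambda)\big)+\la\rho,\mu\ra D(\lambda+\mu)-\la\lambda+\rho,\mu\ra D(\mu). \]
Let $\partial_\mu$ be the derivative along the $V$-component of $\mu$. The terms of degree $k$ in $\lambda$ give
\begin{equation}\label{eq_top}
[D_k(\lambda),D(\mu)]=\la\lambda,\mu+\rho\ra\,\partial_\mu D_k(\lambda)+\la\rho,\mu\ra D_k(\lambda).
\end{equation}
In particular, the coefficients of $D_k$ span an ideal of $\fg$.

Suppose that $k\geq3$. The right side of \eqref{eq_top} has degree at most $2$ in $\mu$, so $[D_k(\lambda),D_k(\mu)]=0$. The ideal is then abelian, so it consists of scalars, and both sides of \eqref{eq_top} vanish. The part of degree $2$ in $\mu$ is $\la\lambda,\mu\ra\partial_\mu D_k(\lambda)$, whence $\partial_\mu D_k=0$. What remains is $\la\rho,\mu\ra D_k(\lambda)=0$. Thus $D_k=0$, a contradiction.

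Therefore $k=2$. It follows that $D$ does not involve the coordinates on $Z$, so it is a polynomial on $V$. Write $D_2(\lambda)=\frac12\sigma(\lambda^2)$ with $\sigma:S^2V\to\fg$ linear. The part of \eqref{eq_top} of degree $2$ in $\mu$ reads
\[ [\sigma(\lambda^2),\sigma(\mu^2)]=4\la\lambda,\mu\ra\sigma(\lambda\mu)=\sigma(\{\lambda^2,\mu^2\}), \]
so $\sigma$ is a representation.

Now $D$ and $D^\sigma$ are two solutions of \eqref{eq_D} with the same quadratic part. Subtracting their relations \eqref{eq_top}, we see that the affine map $C=D-D^\sigma$ commutes with $\sigma(S^2V)$. Hence $C$ also solves \eqref{eq_D}. Write $C(\lambda)=C_0+C_1(\lambda)$ with $C_1$ linear. By \eqref{eq_dim2}, the relation \eqref{eq_D} for $C$ is
\[ [C(\lambda),C(\mu)]=\la\lambda,\mu\ra\big(C_1(\rho)-C_0\big). \]
So the coefficients of $C$ span an ideal of $\fg$ whose derived algebra has dimension at most $1$. This ideal is solvable and consists of scalars. Then $C_0=C_1(\rho)$, that is, $C(\lambda)=\la\lambda+\rho,\beta\ra$ for some $\beta\in V$. Since $C$ is scalar, $\sigma$ is irreducible. The required isomorphism is $t^\nu\otimes u\mapsto t^{\nu+\beta}\otimes u$.
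\end{proof}

\section{Proof of the Main Theorem}

In $\cM^n(\Gamma)$ we have $L_{\delta-\gamma}L_\gamma(t^\mu\otimes u)=t^{\mu+\delta}\otimes Q_{\mu,\delta}(\gamma)u$, where
\[ Q_{\mu,\delta}(\gamma)=\big(\la\delta-\gamma+\rho,\mu+\delta+2\rho\ra+D^\sigma(\delta-\gamma)\big)\big(\la\gamma+\rho,\mu+\rho\ra+D^\sigma(\gamma)\big). \]
We regard $Q_{\mu,\delta}$ as a polynomial in $\gamma\in V$.

\subsection{Submodules of $\cM^n(\Gamma)$}

\begin{lemma}\label{lemma_n2}
For $n\geq2$, the module $\cM^n(\Gamma)$ is simple.
\end{lemma}
\begin{proof}
Let $\bigoplus_\mu t^\mu\otimes X_\mu$ be a non-zero submodule, and put $X=\bigcap_\mu X_\mu$. Take a non-zero $u$ in some $X_\mu$. For every $\delta$, the quartic part of $Q_{\mu,\delta}(\gamma)$ is $\frac14\sigma(\gamma^2)^2$. Hence $X$ contains
\[ \tfrac14\sigma(\gamma^2)^2u=\gamma^2\{\gamma,\{\gamma,u\}\}\qquad(\gamma\in V). \]
For $\gamma\neq0$, this vanishes only if $\gamma^{n-1}$ divides $u$. Choosing $\gamma$ that does not divide $u$, we get $X\neq0$.

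By the definition of the action, $X$ is stable under $D^\sigma(\lambda)$ for $\lambda\in\Lambda$. It is therefore stable under $\sigma(\lambda^2)$ for all $\lambda\in V$, and so $X=S^nV$.
\end{proof}

\begin{rem}
In the arXiv version of \cite{BI}, the quartic term is used through the invertibility of $ef+fe-h^2\in U(\fsl_2)$ on $S^nV$. Its eigenvalue on the weight $j$ is $\frac12(n(n+2)-3j^2)$, which vanishes for $n=6$ and $j=\pm4$. The argument above does not need this invertibility.
\end{rem}

\begin{lemma}\label{lemma_n0}
The module $\cS_\Gamma$ has exactly one non-trivial simple subquotient. It is $\cS_\Gamma/\C t^{-\rho}$ if $-\rho\in\Gamma$, the restricted dual of $\cS_{-\rho+\Lambda}/\C t^{-\rho}$ if $-2\rho\in\Gamma$, and $\cS_\Gamma$ otherwise.
\end{lemma}
\begin{proof}
Let $\cS'$ be the span of the $t^\nu$ with $\nu\neq-2\rho$. Let $\cS''=\C t^{-\rho}$ if $-\rho\in\Gamma$, and $\cS''=0$ otherwise. From
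\[ L_{\nu-\mu}t^\mu=\la\nu+2\rho,\mu+\rho\ra t^\nu \]
we get $W_\pi\cS_\Gamma\subset\cS'$ and $W_\pi\cS''=0$. For $n=0$, the polynomial $Q_{\mu,\delta}$ is non-zero whenever $\mu\neq-\rho$ and $\mu+\delta\neq-2\rho$. So a submodule that is not contained in $\cS''$ contains $\cS'$. Thus $\cS'/\cS''$ is simple, and it is the only non-trivial composition factor.

Since $\rho\notin\Lambda$, at most one of $-\rho$ and $-2\rho$ lies in $\Gamma$. It remains to identify $\cS'$ when $-2\rho\in\Gamma$. Pair $\cS_{-\rho+\Lambda}$ with $\cS_{-2\rho+\Lambda}$ by $(t^\mu,t^\nu)=1$ if $\mu+\nu=-3\rho$, and $0$ otherwise. This pairing is invariant, because $\la\lambda+\rho,\mu+\nu+2\rho\ra=0$ when $\lambda+\mu+\nu=-3\rho$. The orthogonal complement of $t^{-\rho}$ is $\cS'$, which proves the claim.
\end{proof}

\begin{lemma}\label{lemma_n1}
A non-trivial simple submodule $M$ of $\cM^1(\Gamma)$ is a subquotient of $\cS_{\Gamma+\rho/2}$ or of $\cS_{\Gamma-\rho/2}$.
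\end{lemma}
\begin{proof}
Put $\mu^*=\mu+\frac32\rho$. By \eqref{eq_dim2}, we have $L_\lambda(t^\mu\otimes u)=t^{\lambda+\mu}\otimes u'$ with
\[ u'=\la\lambda+\rho,\mu^*\ra u+\la\lambda+\rho,u\ra\lambda. \]
If $u=\mu^*$, then $u'=\la\lambda+\rho,\mu^*\ra(\lambda+\mu^*)$. For any $u$, a second use of \eqref{eq_dim2} gives $\la\lambda+\mu^*,u'\ra=\la\lambda+\rho,\mu^*-\rho\ra\la\mu^*,u\ra$. These two formulas say that the maps
\begin{align*}
f&:\cS_{\Gamma+\rho/2}\to\cM^1(\Gamma),& t^{\mu+\rho/2}&\mapsto t^\mu\otimes\mu^*,\\
g&:\cM^1(\Gamma)\to\cS_{\Gamma-\rho/2},& t^\mu\otimes u&\mapsto\la\mu^*,u\ra t^{\mu-\rho/2}
\end{align*}
are homomorphisms. Choose a non-zero $t^\mu\otimes u\in M$ with $\la\rho,\mu\ra\neq0$, so that $\mu^*\neq0$. If $\la\mu^*,u\ra\neq0$, then $g$ is injective on $M$. Otherwise $u\in\C\mu^*$, so $M$ meets the image of $f$ and is contained in it.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
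The modules in the list are simple by Lemmas \ref{lemma_n2} and \ref{lemma_n0}. Conversely, by Propositions \ref{prop_embed} and \ref{prop_D}, a non-trivial simple cuspidal module embeds in some $\cM^n(\Gamma)$. By the three lemmas above, it belongs to the list.

Each module in the list is the non-trivial simple subquotient of some $\cM^n(\Gamma)$ with $n\neq1$, and different entries correspond to different pairs $(n,\Gamma)$. Passing to this subquotient does not change the eigenspaces of $L_0$ with non-zero eigenvalue. Suppose that the entries for $(n,\Gamma)$ and $(n',\Gamma')$ are isomorphic. Choose $\mu\in\Gamma$ with $\la\rho,\mu\ra\neq0$. Then $n=n'$, and there is $\mu'\in\Gamma'$ with $\la\rho,\mu'\ra=\la\rho,\mu\ra$.

The operators $L_{-\gamma}L_\gamma$ have the same trace on the two corresponding eigenspaces. Since $D^\sigma$ is traceless,
\[ \tr\,Q_{\mu,0}(\gamma)=(n+1)\la\rho-\gamma,\mu+2\rho\ra\la\rho+\gamma,\mu+\rho\ra+\tr\big(D^\sigma(-\gamma)D^\sigma(\gamma)\big). \]
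Subtract the same expression for $\mu'$ and take the part of degree $2$ in $\gamma$. This gives
\[ \la\gamma,\mu'-\mu\ra\,\la\gamma,\mu+\mu'+3\rho\ra=0\qquad\text{for all }\gamma\in V. \]
The second factor is non-zero at $\gamma=\rho$, so the first vanishes identically. Hence $\mu=\mu'$ and $\Gamma=\Gamma'$. \qed

\end{document}
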